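\documentclass[12pt,leqno]{amsart}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}{Corollary}[thmintro]
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\rk}{rk}

\title[Semi-continuous invariants of complex manifolds]{The Schweitzer complex and the semi-continuous invariants of complex manifolds}
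\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach an elliptic complex to every zigzag, with the odd zigzags giving the Schweitzer complexes. The truncated Euler characteristics of these complexes are upper semi-continuous and determine the double complex of a compact complex manifold up to squares. In any bounded range of degrees, each of them is either topological or can be made to jump on its own. This determines all cohomological invariants that are upper semi-continuous in every holomorphic family.
\end{abstract}
\maketitle

\section*{Introduction}
The double complex $A_X$ of forms on a compact complex manifold is a direct sum of squares and finitely many zigzags \cite{KQ,SteD}. Call the lowest total degree in which a zigzag is non-zero its \emph{degree}. A \emph{cohomological invariant} of degree $\leq N$ is a linear combination of multiplicities
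\[
h=\sum_{\deg Z\leq N}h(Z)\mult_Z,\qquad h(Z)\in\R,
\]
cf.\ \cite{SteL}. Examples are the Betti, Hodge, Bott-Chern and Aeppli numbers and the dimensions $e_r^{p,q}$ in the Fr\"olicher spectral sequence. Some of these are upper semi-continuous in families \cite{KS,Sch} and some are not \cite{COUV}.

Stelzig \cite{SteS} proved that the Schweitzer complexes $\cL_{p,q}$ of \cite{Big,Dem,Sch} are elliptic and that their cohomologies are cohomological functors, i.e.\ linear functors vanishing on squares. He deduced that the dimensions of these cohomologies, the Schweitzer numbers, are upper semi-continuous. In this paper we find all upper semi-continuous cohomological invariants. The first step is to enlarge the supply of elliptic complexes. For every zigzag $Z$ we define a complex $\cL_Z$. Up to a shift, it is a Schweitzer complex if $Z$ has odd length, and a subquotient of the Hodge filtration or of its conjugate if $Z$ has even length. Put
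\[
c_Z(X):=\sum_{i\geq0}(-1)^i\dim H^{-i}(\cL_Z(A_X)).
\]

\begin{thmintro}\label{A}\leavevmode
\begin{enumerate}
\item A natural complex built from $\del$ and $\delbar$ is elliptic on all complex manifolds if and only if its cohomologies vanish on squares. Every $\cL_Z$ has these properties.
\item The $c_Z$ with $\deg Z\leq N$ form a basis of the free abelian group on the $\mult_Z$ with $\deg Z\leq N$.
\item Every $c_Z$ is upper semi-continuous in families of compact complex manifolds.
\end{enumerate}
\end{thmintro}

Each Hodge or Schweitzer number is a sum of at most two of the $c_Z$, so (3) refines the known semi-continuity of these numbers.

On manifolds we have $c_Z=c_{\bar Z}$, where $\bar Z$ is the conjugate zigzag. If $Z$ has degree $k$, and if $k=0$ or $\cL_Z$ is the de Rham complex, then $c_Z=b_k-b_{k-1}+\cdots\pm b_0$. All other zigzags will be called \emph{essential}; this excludes just one zigzag in each positive degree. Our main result is that the inequalities given by essential zigzags are independent. We write $\one(\cdot)$ for the indicator of a condition.

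\begin{thmintro}\label{B}
For every $N$ there is an $n_0(N)$ with the following property. For each $n\geq n_0(N)$ and each essential zigzag $Z$ of degree $\leq N$, there is a holomorphic family $X_t$ of connected compact complex $n$-folds over a disc such that
\[
c_Y(X_0)-c_Y(X_t)=\one(Y=Z)+\one(Y=\bar Z)
\]
for all $t\neq0$ and all zigzags $Y$ of degree $\leq N$.
\end{thmintro}

\begin{corintro}\label{cone}
For a cohomological invariant $h=\sum a_Zc_Z$ of degree $\leq N$, the following are equivalent:
\begin{enumerate}
\item $h$ is upper semi-continuous in all holomorphic families of compact complex manifolds.
\item For some $n\geq n_0(N)$, it is so in all holomorphic families of compact $n$-folds.
\item $a_Z+a_{\bar Z}\geq0$ for every essential $Z$.
\end{enumerate}
\end{corintro}

Thus, modulo Betti numbers, the upper semi-continuous invariants of degree $\leq N$ form a simplicial cone whose extremal rays are spanned by the essential $c_Z$. As an example, consider the Fr\"olicher defects $FD^{p,q}=e_1^{p,q}-e_\infty^{p,q}$. In \cite{SteS}, $FD^{0,1}$ and $FD^{0,n-1}$ are shown to be upper semi-continuous on $n$-folds.

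\begin{corintro}\label{FD}
For $p,q\geq0$, the invariant $FD^{p,q}$ is upper semi-continuous in all holomorphic families, of all dimensions, if and only if $p=0$.
\end{corintro}

Piovani \cite{Pio} showed that Hodge and Schweitzer numbers determine all multiplicities on threefolds. Chen \cite{Chen} showed that Schweitzer numbers determine the multiplicities of the odd zigzags in a double complex, but in general not those of the even ones. Semi-continuity results for odd zigzags appear in \cite[\S4]{SW}. Theorem \ref{A} rests on two known principles. One is the semi-continuity of truncated Euler characteristics, due to Flenner \cite{Fle} for coherent cohomology. The other is the description of degenerations of modules by dimensions of $\Hom$-spaces and almost split sequences \cite{ADF,ARS,Rie}.

Most of the work goes into Theorem \ref{B}. Our manifolds are torus fibrations over curves, in the tradition of Blanchard \cite{Bla}. They use algebraic units as in \cite{OT} and, in one case, the resonance phenomenon of Nakamura's manifolds \cite{Nak}. The main difficulty is that the wedge product tends to propagate a jump to higher degrees, and all of these further jumps have to be suppressed. Our $n_0(N)$ is very large, and we do not determine the cone when the dimension is fixed and $N$ is comparable to it.

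\section*{Proofs of the main results}

\subsection*{The complexes}
Double complexes are bounded and, except when we dualize, lie in the first quadrant. We use two facts from \cite{SteD}. Every such complex is a direct sum of squares and zigzags, with unique multiplicities. A map inducing isomorphisms on row and column cohomology preserves the multiplicities of all zigzags.

Let $F$ and $\bar F$ be the filtrations by the first and second degree. The Schweitzer complex $\cL_{p,q}(A)$ consists of the total complexes of $A/(F^p+\bar F^q)$ and of $F^p\cap\bar F^q$, joined by $\del\delbar\colon A^{p-1,q-1}\to A^{p,q}$.

Fix $k\geq0$. Place a vector $x_p$ of bidegree $(p,k-p)$ at position $2p+1$ and a vector $w_p$ of bidegree $(p,k+1-p)$ at position $2p$. For $0\leq i\leq j\leq 2k+2$, let $[i,j]$ be spanned by the vectors at positions $i,\dots,j$, with
\[
\delbar x_p=w_p,\qquad \del x_p=-w_{p+1}.
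\]
Vectors at other positions are read as zero, and $[i,i-1]:=0$. The zigzags of degree $k$ are those $Z=[i,j]$ which contain at least one $x_p$, say $x_a,\dots,x_b$. We have $\bar Z=[2k+2-j,2k+2-i]$. The zigzags $[2p,2p+2]$ will be called \emph{hooks}. Define $\cL_Z$ by the table
\begin{center}
\begin{tabular}{cccc}
\toprule
$i,j$ even & $i,j$ odd & $i$ odd, $j$ even & $i$ even, $j$ odd\\
\midrule
$\cL_{b+1,k-a+1}$ & $\cL_{a,k-b}$ & $F^a/F^{b+1}$ & $\bar F^{k-b}/\bar F^{k-a+1}$\\
\bottomrule
\end{tabular}
\end{center}
and shift it so that $\cL_Z^0(A)=\bigoplus_{p=a}^bA^{p,k-p}$. The de Rham complex belongs to $Z=[1,2k+1]$.

Let $\delta_Z$ be the differential on $\cL_Z^0$. For a hook it is $\del\delbar$. Otherwise its kernel consists of the tuples $(f_a,\dots,f_b)$ with
\begin{equation}\label{eq:ker}
\del f_p+\delbar f_{p+1}=0\ \ (a\leq p<b),\qquad \delbar f_a=0\text{ if $i$ is odd},\qquad \del f_b=0\text{ if $j$ is odd},
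\end{equation}
and each $f_p$ occurs in at least one of these equations. In all cases $\ker\delta_Z=\Hom(Z,A)$. The terms of $\cL_Z$ in negative degrees involve only total degrees $<k$. Hence
\begin{equation}\label{eq:bottom}
c_Z(A)=\dim\Hom(Z,A)\quad\text{if $A$ vanishes in total degrees $<k$.}
\end{equation}
In particular, $c_Z(X)=b_0(X)$ for $k=0$, by the maximum principle.

A double complex starting in total degree $l$ will be called \emph{free} if $\del f+\delbar f'=0$ has only the trivial solution in degree $l$. Then $\Hom(Y,A)=0$ for all zigzags $Y$ of degree $l$ other than hooks.

\subsection*{Ellipticity}
A \emph{natural complex} assigns to each $A$ a complex whose $i$-th term is a fixed finite sum of components $A^{p,q}$ of one total degree $k_i$, and whose differentials are fixed matrices over the exterior algebra on $\del,\delbar$. We regard the $i$-th differential as an operator of order $k_{i+1}-k_i$.

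We shall need coefficients. A \emph{variation} on a complex manifold $X$ is a bigraded smooth vector bundle $\cM$ with a flat connection whose only components have bidegrees $(1,0)$ and $(0,1)$, where the bidegrees of forms and coefficients are added. No polarization is required. The $\cM$-valued forms are a double complex $A_X(\cM)$.

\begin{proof}[Proof of Theorem \ref{A}(1)]
Let $\xi\neq0$ be a real covector at $x$. The symbol complex of $\cL(A_X)$ is obtained by applying $\cL$ to the double complex
\[
(\Lambda^{\bullet,\bullet}T^\vee_xX,\ \xi^{1,0}\wedge,\ \xi^{0,1}\wedge)\cong\Lambda(\xi^{1,0},\xi^{0,1})\otimes\Lambda^{\bullet,\bullet}\C^{n-1}.
\]
This is a direct sum of squares, and every square occurs in it for large $n$. The equivalence follows. The Schweitzer complexes are exact on squares by \cite{SteS}. The other $\cL_Z$ are iterated extensions of columns or of rows, so they are exact on squares too.
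\end{proof}

Tensoring with a fibre of $\cM$ shows that $\cL_Z(A_X(\cM))$ is elliptic for every variation $\cM$.

\subsection*{Multiplicities}
Fix $k$ and order left and right endpoints, respectively, by
\begin{gather*}
2k+2\prec\dots\prec2\prec0\prec1\prec3\prec\dots\prec2k+1,\\
0\prec'2\prec'\dots\prec'2k+2\prec'2k+1\prec'\dots\prec'3\prec'1.
\end{gather*}
A map $[i',j']\to[i,j]$ is a scalar on the common positions and zero elsewhere. Inspecting the two ends, one sees that a non-zero map exists exactly if the intervals meet, $i'\preceq i$ and $j'\preceq'j$. Subtracting the cases in which the intervals are disjoint gives
\begin{equation}\label{eq:hom}
\begin{split}
\dim\Hom([i',j'],[i,j])={}&\one(i'\preceq i)\,\one(j'\preceq'j)-\one(j'<i,\ i\text{ odd},\ j'\text{ even})\\
&-\one(j<i',\ j\text{ odd},\ i'\text{ even}).
\end{split}
\end{equation}
This also holds for $j=i-1$, where both sides vanish.

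\begin{proof}[Proof of Theorem \ref{A}(2)]
By part (1), $c_Z=\sum_Yc_Z(Y)\mult_Y$. By \eqref{eq:bottom}, the coefficient $c_Z(Y)$ vanishes if $\deg Y>\deg Z$ and equals $\dim\Hom(Z,Y)$ if the degrees agree. So the matrix $(c_Z(Y))$ is unitriangular for a suitable order.
\end{proof}

Suppose $Z=[i,j]$ is not a hook. Let $i^-$ and $j^-$ be the predecessors of $i$ and $j$ for $\prec$ and $\prec'$, and put
\[
\tau Z:=[i^-,j^-],\qquad E_Z:=[i^-,j]\oplus[i,j^-].
\]
These are the terms of the almost split sequence ending in $Z$. Each of the last two terms in \eqref{eq:hom} depends on only one of $i,j$. Therefore, for every zigzag $Y$ of degree $k$,
\begin{equation}\label{eq:AR}
\dim\Hom(Y,Z\oplus\tau Z)-\dim\Hom(Y,E_Z)=\one(Y=Z).
\end{equation}

\subsection*{Small deformations}
The next lemma contains Theorem \ref{A}(3).

\begin{lem}\label{lem:usc}
Let $\cM_t$ be a smooth family of variations on a smooth family of compact complex manifolds $X_t$, and put $A_t=A_{X_t}(\cM_t)$. Then $c_Z(A_t)$ is upper semi-continuous, and the Euler characteristic of $\cL_Z(A_t)$ is locally constant.
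\end{lem}
\begin{proof}
Let $o_i\in\{1,2\}$ be the order of the $i$-th differential $\delta_i$, and choose metrics depending smoothly on $t$. The operators
\[
(\delta_i^*\delta_i)^{2/o_i}+(\delta_{i-1}\delta_{i-1}^*)^{2/o_{i-1}}
\]
(cf.\ \cite{Pio}) are non-negative, elliptic of order four, and commute with the differentials. Choose $\varepsilon>0$ smaller than all their positive eigenvalues at $t=0$. The eigenspaces for eigenvalues $<\varepsilon$ form a subcomplex which computes the cohomology. By continuity of the eigenvalues \cite{KS}, its $i$-th term has dimension $\dim H^i(\cL_Z(A_0))$ for small $t$. So the Euler characteristic is constant, and $c_Z(A_0)-c_Z(A_t)$ is the rank of $\delta_0$ on this subcomplex.
\end{proof}

\begin{lem}\label{lem:compare}
Suppose in addition that the $X_t$ are curves, that $\cM_t$ has pure total degree $l$, and that $A_{X_0}(\cM_0^\vee)$ is free. Then $c_Y(A_t)$ is constant near $t=0$ whenever $\deg Y\neq l$.
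\end{lem}
\begin{proof}
The complex $A_t$ lives in total degrees $l,l+1,l+2$, so $c_Y(A_t)=0$ for $\deg Y<l$. The operator $(f,f')\mapsto\del f+\delbar f'$ on pairs of sections of $\cM_t^\vee$ is elliptic. Hence it stays injective for small $t$, and its transpose, which up to sign is $(\del,\delbar)\colon A_t^{l+1}\to A_t^{l+2}\oplus A_t^{l+2}$, is surjective. For $\deg Y>l$ it follows that $\delta_Y$ is surjective. Moreover $\cL_Y^i(A_t)=0$ for $i\geq2$. So $c_Y(A_t)$ is the full Euler characteristic.
\end{proof}

\subsection*{Linear models}
We begin the proof of Theorem \ref{B} by realizing the degeneration \eqref{eq:AR} inside an exterior algebra. A \emph{model} consists of the following data.
\begin{itemize}
\item A complex vector space $V$ with a finite basis of \emph{variables}. Each variable has a type, $(1,0)$ or $(0,1)$, and a weight in $\Z$.
\item Linearly independent symbols $\eta_1,\dots,\eta_r$. Each $\eta_i$ has a type, $(1,0)$ or $(0,1)$, and an integer weight $e_i>0$.
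\item Commuting rational endomorphisms $T_i$ of $V$, raising weights by $e_i$, such that $\theta=\sum\eta_iT_i$ has only components of bidegrees $(1,0)$ and $(0,1)$.
\end{itemize}
We extend the $T_i$, and the operators $R$ and $S$ below when they are given on $V$, to derivations of $\Lambda V$. For $M=\Lambda^lV$, with weight spaces $M_e$, we obtain a double complex in total degrees $l$ and $l+1$:
\[
P(M,\theta):=\Big(M_0\overset{\theta}{\longrightarrow}\bigoplus_i\eta_iM_{e_i}\Big).
\]
We shall deform $\theta$ to $\theta_t=\theta+t\eta_1R$, where $R$ preserves types, raises weights by $e_1$ and commutes with all $T_i$. The following lemma is our tool for suppressing unwanted jumps.

\begin{lem}\label{lem:kill}
Let $S$ be an endomorphism of $M$ which preserves types, lowers weights by $e_1$ and commutes with $R$. Suppose that $[\theta,S]=m\eta_1$ on $R(M_0)$ for a number $m\neq0$. Then the isomorphism class of $P(M,\theta_t)$ does not depend on $t$.
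\end{lem}
\begin{proof}
The operator $\phi=SR/m$ preserves types and weights, and $[\theta_t,\phi]=[\theta,S]R/m=\eta_1R$ on $M_0$. So the $t$-derivative of $\exp(t\phi)\,\theta_t\exp(-t\phi)$ vanishes on $M_0$.
\end{proof}

\begin{prop}\label{prop:model}
Let $Z$ be an essential zigzag which is not a hook. After possibly replacing $Z$ by $\bar Z$, there are a model and an operator $R$ as above with the following properties.
\begin{enumerate}
\item $\theta_t=g_t^{-1}\theta g_t$, where $g_t$ is an automorphism of $V$ preserving the weights and $V^{0,1}$, with entries in $\Q[t]$ and $g_0=1$.
\item For all $l$, all zigzags $Y$ of degree $l$ and all small $t\neq0$,
\[
\dim\Hom(Y,P(\Lambda^lV,\theta_0))-\dim\Hom(Y,P(\Lambda^lV,\theta_t))=\one(Y=Z).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $Z=[i,j]$ have degree $k$. Up to conjugation, one of the following holds:
\begin{itemize}
\item[(I)] $i=2a+1\geq3$;
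\item[(II)] $j=2b+2$ and $i\leq2b-1$, with $i$ even or $i=1$;
\item[(III)] $Z=[1,2]$.
\end{itemize}
We write $x_p,w_p$ for the basis vectors of $Z$ and $x'_p,w'_p$ for those of $\tau Z$. Indices always range over the vectors that are present.

Take variables $u_1,\dots,u_k,y''$ of type $(1,0)$ and $v_0,\dots,v_{k-1},y,y'$ of type $(0,1)$, and call them \emph{passive}. Their weights are powers of an integer larger than the final number of variables. These powers are distinct, except that $y,y',y''$ have the same weight. For $0\leq s\leq k-1$ and $0\leq p\leq k$ put
\[
m_s[\xi]:=u_1\cdots u_s\,\xi\,v_{s+1}\cdots v_{k-1},\qquad n_p:=u_1\cdots u_p\,v_p\cdots v_{k-1}.
\]
Then $m_s[v_s]=n_s$ and $m_s[u_{s+1}]=n_{s+1}$.

We will identify each $x_p$ and each $x'_p$ with a monomial $m_s[\alpha]$, where $\alpha$ is a new, \emph{active} variable. We call $s$ its \emph{slot}, and choose its weight so that $m_s[\alpha]$ has weight zero. Each adjacent $w$ or $w'$ will have the form $\eta\,m_s[\xi]$, with $\xi$ passive and $\eta$ a symbol of the same weight as $m_s[\xi]$. The equations $\theta x_p=w_p-w_{p+1}$ and $\theta x'_p=w'_p-w'_{p+1}$ then prescribe $\theta$ on the active variables, and we let it vanish on the passive ones. The $T_i$ and $R$ will send active variables to passive ones and kill the latter, so they commute.

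By the choice of weights, the monomials of weight zero are, up to sign, the non-zero products of the $x_p$ and $x'_p$. Thus $P(\Lambda^kV,\theta)$ is $Z\oplus\tau Z$ plus some dots of degree $k+1$, which we ignore. We first arrange that $P(\Lambda^kV,\theta_t)\cong E_Z$ for $t\neq0$. By \eqref{eq:AR}, this gives (2) for $l=k$. Variables not mentioned are fixed by $g_t$ and killed by $R$.

\emph{Case} (I). Put
\begin{gather*}
x_p=m_{p-1}[\alpha_p],\quad x'_p=m_{p-1}[\alpha'_p]\quad(p\geq a),\qquad x'_{a-1}=m_{a-1}[\beta],\\
w_p=\zeta_pn_{p-1},\quad w'_p=\zeta'_pn_{p-1}\quad(p>a),\qquad w'_a=\eta_1n_a.
\end{gather*}
Here $\beta$ and $\eta_1$ have type $(0,1)$, and the other new variables and symbols have type $(1,0)$. Set $g_t\alpha_a=\alpha_a-t\beta$. Then $R\alpha_a=u_a$, so the deformation is $\delbar x_a=tw'_a$. For $t\neq0$, the vectors $x'_{a-1},w'_a$ and those of $Z$ span a subcomplex isomorphic to $[i^-,j]$. If $[i,j^-]\neq0$, there is a map $f\colon[i,j^-]\to Z$ with $f(x'_a)=x_a$. The vectors $v-t^{-1}f(v)$, for $v\in\tau Z$ at positions $\geq i$, then span a complementary subcomplex isomorphic to $[i,j^-]$.

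\emph{Case} (II). Put
\begin{gather*}
x_p=m_p[\alpha_p],\quad x'_p=m_p[\alpha'_p],\quad w_p=\zeta_pn_p,\quad w'_p=\zeta'_pn_p\qquad(p<b),\\
x_b=m_{b-1}[\beta],\quad w_b=\zeta m_{b-1}[y],\quad w'_b=\zeta m_{b-1}[y'],\quad w_{b+1}=\zeta m_{b-1}[y''].
\end{gather*}
Here $\beta$ and $\zeta$ have type $(1,0)$, and the other new variables and symbols have type $(0,1)$. Set $g_ty=y+ty'$ and $g_ty''=y''+ty'$. Then $\eta_1=\zeta$ and $R\alpha_{b-1}=y'$. With $\tilde w=w_b-tw'_b$, the deformed complex has $\del x_{b-1}=-\tilde w$ and $\delbar x_b=\tilde w+tw'_b$. So $\tilde w$ and the vectors of $Z$ at positions $<2b$ span a subcomplex $[i,j^-]$. Let $f\colon\tau Z\to[i,j^-]$ be the map with $f(w'_b)=\tilde w$. For $t\neq0$, the vectors $f(v)+tv$ with $v\in\tau Z$, together with $x_b$ and $w_{b+1}$, span a complementary subcomplex isomorphic to $[i^-,j]$.

If $\tau Z$ is not a dot, we compose $g_t$ with the bigraded automorphism $\alpha_{b-1}\mapsto\alpha_{b-1}+t\alpha'_{b-1}$. This changes none of the isomorphism classes, but now $\eta_1=\zeta'_{b-1}$ and $R\alpha_{b-1}=v_{b-1}$.

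\emph{Case} (III). Put $x_0=m_0[\alpha]$, $w_1=\eta_1m_0[y'']$ and $w'_0=\eta_1m_0[y']$, with $\alpha$ and $\eta_1$ of type $(0,1)$. Set $g_ty''=y''+ty'$. Then $R\alpha=y'$, and the deformed complex is $[0,2]=E_Z$. The only monomials of weight zero are $1$ and $x_0$, so this case is finished.

\emph{The degrees $l\neq k$, for $k\geq2$.} A product of at least two of the $x_p,x'_p$ vanishes unless it has exactly two factors, with slots $0$ and $k-1$. In case (I), such a product exists only if $a=1$. It then contains $u_1=R\alpha_1$, so $R$ kills it. In case (II), it exists only if $b=k$ and $\tau Z$ is not a dot. It then contains $v_{k-1}=R\alpha_{k-1}$, so again $R$ kills it. Hence $P(\Lambda^lV,\theta_t)$ is constant for $l\neq k$.

\emph{The degrees $l\geq2$, for $k=1$, in case} (II). It suffices to show that $P(\Lambda^lV,\theta)$ is free. Indeed, this is an open condition, and for a hook $Y$ the space $\Hom(Y,P)$ is a bigraded piece of $M_0$. If $Z=[0,4]$, the only monomial to consider is $x_0x_1$, and neither $\del$ nor $\delbar$ kills it. If $Z=[1,4]$, then
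\[
\theta x_0=-w_1,\qquad\theta x_1=w_1-w_2,\qquad\theta x'_0=w'_0-w'_1.
\]
Neither $\del$ nor $\delbar$ kills $x_0x'_0x_1$. The images of $x_0x'_0$, $x_0x_1$, $x'_0x_1$ under $\delbar$ and $\del$ contain, in this order, the terms
\[
x_0w'_0,\ \ x_0w'_1,\qquad x_0w_1,\ \ x_1w_1,\qquad x_1w'_0,\ \ x_1w'_1.
\]
Each of these terms occurs in only one of the six images, so the images are independent.

\emph{Case} (I) \emph{for $k=1$.} Here $Z$ is $[3,4]$ or $[3,3]$, and we use a different model. Let $\alpha,\alpha',u,z$ have type $(1,0)$ and weights $0,0,1,4$. Let $\beta$ have type $(0,1)$ and weight $0$. A variable $\hat\xi$ has the type of $\xi$ and weight one less. Let $\eta_1,\eta_2$ have types $(0,1),(1,0)$ and weights $1,4$. For $Z=[3,4]$ take the variables $\alpha,\beta,\hat\beta,u,z$, with
\[
\theta\alpha=-\eta_2z,\qquad\theta\beta=-\eta_1u,\qquad\theta\hat\beta=\eta_1\beta.
\]
For $Z=[3,3]$ take $\alpha,\alpha',\beta,\hat\alpha',\hat\beta,u,z,\hat z$, with
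\begin{gather*}
\theta\beta=-\eta_1u,\qquad\theta\alpha'=\eta_1u-\eta_2z,\\
\theta\hat\beta=\eta_1\beta,\qquad\theta\hat\alpha'=\eta_1\alpha'-\eta_2\hat z,\qquad\theta\hat z=\eta_1z.
\end{gather*}
On the remaining variables $\theta$ vanishes. In both cases $T_1$ and $T_2$ commute. Set $g_t\alpha=\alpha-t\beta$. Then $R\alpha=u$, and $R$ commutes with $T_1$ and $T_2$. The complex $P(V,\theta_t)$ is the one already treated in case (I).

Let $S$ send $\xi$ to $\hat\xi$ whenever the latter is a variable, and kill the other variables. It commutes with $R$. The commutator $[\theta,S]$ kills $u$ and acts as $\eta_1$ on $\beta$ and $\alpha'$. A monomial of weight zero either contains $u$ or involves only $\alpha,\alpha',\beta$. So $R(M_0)$ is spanned by products of $u$ with $l-1$ variables from $\{\alpha',\beta\}$. For $l\geq2$, Lemma \ref{lem:kill} applies with $m=l-1$.
\end{proof}

\subsection*{Flat line bundles on curves}
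We next replace the symbols by forms. Let $L$ be a flat line bundle on a compact connected curve $C$. Call a section $f$ \emph{harmonic} if $\del\delbar f=0$, and let $\Har(L)$ be the span of the holomorphic and the antiholomorphic $L$-valued $1$-forms. Suppose $L$ has no non-zero harmonic section. Then $\del\delbar\colon A^0(L)\to A^2(L)$ is bijective, being elliptic of index zero. Consequently
\begin{equation}\label{eq:hodge}
A^1(L)=\Har(L)\oplus\del A^0(L)\oplus\delbar A^0(L),\qquad\Har(L)\cong H^1(C,L).
\end{equation}
By Hodge theory, \eqref{eq:hodge} also holds for the trivial bundle.

Let $E=\C^*/Q^\Z$ with $|Q|\neq1$. For $\mu\in\C^*$, let $L_\mu$ be the flat bundle on $E$ whose sections are the functions with $f(Qz)=\mu f(z)$. We use the same name for its pullbacks. Call $\mu$ \emph{resonant} if $\mu\in Q^\Z\cup\bar Q^\Z$. Expanding harmonic functions on $\C^*$ in terms of $\log|z|$ and the powers of $z$ and $\bar z$ shows that $L_\mu$ has no non-zero harmonic section on $E$ unless $\mu$ is resonant. If $Q\notin\R$, the harmonic sections of $L_{Q^{\pm1}}$ are the multiples of $z^{\pm1}$.

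\begin{lem}\label{lem:curve}
Let $K\subset\C$ be a number field not contained in $\R$. Let $\mu_1,\dots,\mu_r\in K^*$ be non-resonant, and let $\cS\subset\C^*$ be finite. There is a connected curve $C\to E$, the fibre product of $r$ double covers with disjoint branch sets, with the following properties.
\begin{enumerate}
\item For $\mu\in\cS$, every harmonic section of $L_\mu$ on $C$ comes from $E$.
\item There are linearly independent forms $\eta_i\in\Har(L_{\mu_i})$, each of a prescribed type $(1,0)$ or $(0,1)$, whose classes in $H^1(C,L_{\mu_i})$ are defined over $K$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $\cS$ contains all $\mu_i^{\pm1}$ and $\bar\mu_i^{\pm1}$. Give $E$ a flat metric, and fix $r$ disjoint discs of radius $2\varepsilon$ in a fundamental parallelogram. For even $m$, tile $E$ by $m^2$ copies of this picture, scaled by $1/m$. Let $B_i$ contain one point from each tile, at distance $<\varepsilon/m$ from the centre of the $i$-th disc. Let $C_i\to E$ be a double cover branched along $B_i$. The fibre product $C$ is smooth and connected, with Galois group $(\Z/2)^r$.

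We claim that (1) holds for large $m$, whatever the choice of the $B_i$. Let $f$ be a smooth function on $C$ which transforms by a non-trivial character of the Galois group. For some $i$, it changes sign around every point of $B_i$. On the disc $D$ of radius $\varepsilon/m$ around such a point, Wirtinger's inequality on circles gives $\int_D|f|^2\leq4\varepsilon^2m^{-2}\int_D|df|^2$. The function $|f|$ descends to $E$. On the tile $T\supset D$, the Poincar\'e inequality gives
\[
\int_T|f|^2\leq\mathrm{const}\cdot\Big(m^{-2}\int_T|df|^2+\int_D|f|^2\Big).
\]
Hence $\|f\|\leq\mathrm{const}\cdot m^{-1}\|df\|$, with a constant independent of $m$ and the $B_i$.

A section of $L_\mu$ can be written as $\exp(\varphi)f$, where $f$ is a function and $\varphi$ is a fixed complex multiple of $\log|z|$. If the section is harmonic, then integration by parts against $\exp(-\varphi)\bar f$ yields
\[
\|df\|^2\leq2|d\varphi|\,\|f\|\,\|df\|+|d\varphi|^2\|f\|^2.
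\]
The number $|d\varphi|$ does not depend on $m$. So for large $m$, the components of a harmonic section in the non-trivial characters vanish. This proves the claim.

To obtain (2), we move each $B_i$ separately. By conjugation, it suffices to treat type $(1,0)$. Write $L=L_{\mu_i}$. The holomorphic $L$-valued forms on $C_i$ make up a holomorphic vector bundle over the space of branch sets. Identify the nearby groups $H^1(C_i,L)$ by parallel transport, which preserves their $K$-structure. Since $K$ is dense in $\C$, it is enough to show that $(B_i,\eta)\mapsto[\eta]$ is a submersion at some point.

The bundle $K_{C_i}\otimes L$ is the pullback of a line bundle of degree $m^2/2\geq2$ on $E$, so it has no base points. Choose $\eta$ non-zero at every ramification point. The image of the differential contains all holomorphic classes. By \eqref{eq:hodge} and Riemann-Roch, these fill half of $H^1(C_i,L)$, and likewise for $L^{-1}$. So a class in $H^1(C_i,L^{-1})$ annihilating the image is represented by a holomorphic form $\beta$.

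Now move one branch point $b$. Near the point above it, write $z-b=w^2$ and $\eta=dG$. The derivative of $G$ with respect to $b$, at fixed $z$, is $-G_w/(2w)$ plus a holomorphic function. The derivative of $[\eta]$ is therefore represented by a differential of the second kind with a single double pole. By the residue formula, its pairing with $\beta$ is a non-zero multiple of the value of $\beta$ at that point. Thus $\beta$ vanishes on the ramification divisor, which is the divisor of $dz/z$. Then $\beta/(dz/z)$ is a holomorphic section of $L^{-1}$, hence zero, as required.

Finally, $\Har(L_{\mu_i})=0$ on $E$. So $\eta_i$ is odd under the $i$-th involution and invariant under the others, which gives linear independence.
\end{proof}

\subsection*{Torus fibrations}
Let $\cH=\cH^{1,0}\oplus\cH^{0,1}$ be a variation with a flat lattice $\cH_\Z$, and suppose that conjugation exchanges the two summands. Consider the torus bundle $X=\cH_\R^\vee/\cH_\Z^\vee$. Local flat sections of $\cH$ are closed $1$-forms on $X$. In this way the $\Lambda\cH$-valued forms on the base become a subcomplex of the de Rham complex of $X$. Their bigrading defines an almost complex structure on $X$. It is integrable, because the connection has only components of bidegrees $(1,0)$ and $(0,1)$. The projection $\pi$ to the base is a proper holomorphic submersion.

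\begin{lem}\label{lem:torus}
If the base is a compact curve $C$, then $c_Y(X)=\sum_{l\leq\deg Y}c_Y(A_C(\Lambda^l\cH))$ for every zigzag $Y$.
\end{lem}
\begin{proof}
The summands with $l>\deg Y$ contribute nothing to $c_Y$. Since the inclusion $A_C(\Lambda\cH)\subset A_X$ is real, it suffices to show that it induces an isomorphism in $\delbar$-cohomology. Filter both sides by the holomorphic degree along $C$. The graded pieces of the inclusion are the global sections of maps of complexes of fine sheaves
\[
\mathcal A_C^{0,\bullet}(\mathcal E\otimes\Lambda^\bullet\cH^{0,1})\longrightarrow\pi_*\mathcal A_X^{0,\bullet}(\pi^*\mathcal E),
\]
where $\mathcal E$ is $\Lambda^p\cH^{1,0}$ or $K_C\otimes\Lambda^{p-1}\cH^{1,0}$. On cohomology sheaves we get the maps $\mathcal E\otimes\Lambda^q(\cH/\cH^{1,0})\to\mathcal E\otimes R^q\pi_*\mathcal O_X$. Invariant forms compute the Dolbeault cohomology of each fibre, so these are isomorphisms by Grauert's base change theorem.
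\end{proof}

We will obtain lattices by adding Galois conjugates. For an algebraic number $\lambda\in\C^*$, let $\Sigma$ be the set of complex embeddings of $K=\Q(\lambda)$, and let $\iota\in\Sigma$ be the inclusion. Let $\epsilon_\sigma$ be the standard basis of $\Z^\Sigma$. For $\be\in\Z^\Sigma$ put $\lambda^\be=\prod_\sigma\sigma(\lambda)^{\be_\sigma}$.

\begin{lem}\label{lem:unit}
For every even $\nu\geq4$ there is an algebraic unit $\lambda$ of degree $\nu$ with Galois group $S_\nu$ and no real conjugate. For such a unit, $\lambda^\be$ is a root of unity only if all entries of $\be$ are equal. In particular, $|\lambda|\neq1$ and no positive power of $\lambda$ is real.
\end{lem}
\begin{proof}
The polynomial $x^\nu+a_1x^{\nu-1}+\dots+a_{\nu-1}x+1$ has Galois group $S_\nu$ over $\Q(a_1,\dots,a_{\nu-1})$. By Hilbert's irreducibility theorem, we can specialize the $a_i$ one at a time to arbitrarily large positive integers without changing the group. Specialize first those of odd index. Then take the others so large that the polynomial is positive on $\R$. Let $\lambda$ be a root.

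The vectors $\be$ for which $\lambda^\be$ is a root of unity span an $S_\nu$-submodule of $\Q^\Sigma$ containing the constant vectors. It is proper, since $\lambda$ is not a root of unity. So it consists of the constant vectors.
\end{proof}

Fix such a unit, a cover $C\to E$, and classes $[\eta_i]\in H^1(C,L_{\lambda^{e_i}})$ defined over $K$. Assume that no $L_{\rho(\lambda)^{e_i}}$, $\rho\in\Sigma$, has a non-zero harmonic section. Then the conjugate of $[\eta_i]$ under $\rho$ has a unique representative $\eta_i^\rho\in\Har(L_{\rho(\lambda)^{e_i}})$.

Let $H=\bigoplus_\sigma H^\sigma$ be a finite-dimensional vector space, where each $H^\sigma$ has a basis of vectors with weights in $\Z^\Sigma$. Let $T_i^\rho$ be commuting rational operators of weight $e_i\epsilon_\rho$ preserving each $H^\sigma$. Assume that the Galois group permutes the basis, compatibly with its action on the weights and on the indices $\sigma,\rho$. Define a flat bundle by
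\begin{equation}\label{eq:bundle}
\cH=\bigoplus_\be H_\be\otimes L_{\lambda^\be},\qquad D=d+\Theta,\qquad\Theta=\sum_{i,\rho}\eta_i^\rho T_i^\rho.
\end{equation}

After multiplying the $\eta_i$ by a suitable positive integer, $\cH$ has a flat lattice. To see this, represent $[\eta_i]$ by a $K$-valued cocycle $\beta_i$ on $\pi_1(C)$. On the universal cover, let $G_i^\rho$ be the primitive of $\eta_i^\rho$ with cocycle $\rho\circ\beta_i$. The gauge transformation $\exp(\sum G_i^\rho T_i^\rho)$ trivializes $D$, so the monodromy is
\[
\gamma\longmapsto\exp\Big(\sum_{i,\rho}\rho(\beta_i(\gamma))\,T_i^\rho\Big)\circ\operatorname{diag}(\lambda^\be)^{n(\gamma)},
\]
where $n\colon\pi_1(C)\to\Z$ is induced by the covering $\C^*\to E$. These matrices commute with the semilinear Galois action. If the $\beta_i$ are sufficiently divisible, their entries are algebraic integers. The Galois-invariant vectors whose coordinates are algebraic integers then form the required lattice. The associated conjugation exchanges $H^\sigma$ and $H^{\bar\sigma}$.

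We will specify types only on $H^\iota$. The summand $H^{\bar\iota}$ receives the conjugate types. In every other conjugate pair, one summand is given type $(1,0)$ and the other type $(0,1)$. Then $\cH$ is a variation as soon as $\Theta$ has the correct bidegrees on $H^\iota$. The variation $\Lambda^l\cH$ is the direct sum of the variations $\cM$ associated with the \emph{blocks}
\[
M=\bigotimes_\sigma\Lambda^{l_\sigma}H^\sigma,\qquad\sum_\sigma l_\sigma=l.
\]
The block with $l=0$ gives $A_C$, whose invariants depend only on the genus. By Lemma \ref{lem:torus}, only the blocks with $1\leq l\leq N$ matter for Theorem \ref{B}.

\subsection*{Isolating a jump}
We now prove Theorem \ref{B}, in some dimension, when $Z$ is not a hook. Take $V$, $\theta$, $R$, $g_t$ from Proposition \ref{prop:model}. Let $\omega$ be the largest absolute value of the weight of a variable. Fix an integer $e_0$ larger than $N\omega,e_1,\dots,e_r$, and put $T_0=0$ on $V$. Take $\lambda$ as in Lemma \ref{lem:unit}, of degree $\nu>N(N\omega+2)$.

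Introduce commuting indeterminates $s_\rho$ and $s'_\rho$, for $\rho\in\Sigma$, of weights $-e_1\epsilon_\rho$ and $-e_0\epsilon_\rho$. Let $U^\sigma$ be the space of polynomials of degree $\leq N\omega+1$ in those $s_\rho,s'_\rho$ with $\rho\neq\sigma$. Put
\[
H^\sigma=V\otimes U^\sigma,
\]
where a variable of weight $e$ now has weight $e\epsilon_\sigma$. On $H^\sigma$, let $T_i^\sigma=T_i\otimes1$. For $\rho\neq\sigma$, let
\[
T_0^\rho=\partial/\partial s'_\rho,\qquad T_1^\rho=\partial/\partial s_\rho,\qquad T_i^\rho=0\quad(i\geq2).
\]
All these operators commute. The types on $H^\iota$ are those of $V$. The $s_\rho$ will suppress jumps in the mixed blocks, and the $s'_\rho$ will make Lemma \ref{lem:compare} applicable.

A weight $\be$ of $\Lambda^{\leq N}H$ has fewer than $\nu$ non-zero entries, so $\lambda^\be\neq1$ if $\be\neq0$. Let $\cS$ consist of the $\lambda^{\pm\be}$ for these non-zero weights, together with all $\rho(\lambda)^{e_i}$. Let $Q$ be a power of $\lambda$ so high that no element of $\cS$ is resonant. Lemma \ref{lem:curve} gives a curve $C$ on which no $L_\mu$ with $\mu\in\cS$ has a non-zero harmonic section. It also gives independent forms $\eta_1,\dots,\eta_r$ of the types required by the model. By asking for two more forms and adding them, we obtain $\eta_0\in\Har(L_{\lambda^{e_0}})$, with class defined over $K$, whose $(1,0)$- and $(0,1)$-parts are both non-zero. Define $\cH$ by \eqref{eq:bundle}.

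Keep the flat bundle and its lattice fixed. Move the bigrading by the real automorphism which is $g_t\otimes1$ on $H^\iota$, $g_{\bar t}\otimes1$ on $H^{\bar\iota}$ and the identity elsewhere. The $(1,0)$-part of $H^{\bar\iota}$ is $V^{0,1}\otimes U^{\bar\iota}$, which does not move. So $\cH_t^{1,0}$ depends holomorphically on $t$. For fixed $t$, moving the bigrading is equivalent to keeping it and replacing $\Theta$ by
\[
\Theta_t=\Theta+t\eta_1R^\iota+\bar t\,\bar\eta_1R^{\bar\iota},
\]
where $R^\sigma$ is $R\otimes1$ on $H^\sigma$ and zero on the other summands. This has the correct bidegrees. We thus have a variation on $C\times\C$, and hence a holomorphic family of torus fibrations $X_t\to C$. Fix a block $M$ with $1\leq l\leq N$.

\emph{Step 1: if sections $f,f'$ of $\cM$, or of $\cM^\vee$, satisfy $\del f+\delbar f'=0$, then they are constant and of weight zero.} Call $\sum_\sigma\be_\sigma$ the total weight of $\be$. It is strictly raised by $\Theta_t$. Subtract from $f,f'$ the values of their weight zero components at a base point, and call the remainders $\tilde f,\tilde f'$. If these are not both zero, take $\be$ of minimal total weight with $(\tilde f_\be,\tilde f'_\be)\neq0$. The component of weight $\be$ of the equation reads
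\[
\del_0\tilde f_\be+\delbar_0\tilde f'_\be\in\Har(L_{\lambda^\be})\otimes M_\be,
\]
where $\del_0,\delbar_0$ are the operators of $L_{\lambda^\be}$; for $\cM^\vee$, replace $M$ by $M^\vee$. By \eqref{eq:hodge}, both terms on the left vanish. So $\tilde f_\be$ and $\tilde f'_\be$ are harmonic. For $\be\neq0$ they are therefore zero, and for $\be=0$ they are constants vanishing at the base point. This is a contradiction.

\emph{Step 2: $A_C(\cM^\vee)$ is free at $t=0$.} Let $\del f+\delbar f'=0$. By Step 1, $f$ and $f'$ are linear forms on $M_0$. Choose $\rho\in\{\iota,\bar\iota\}$ with $l_\rho<l$. The component of weight $e_0\epsilon_\rho$ of the equation is
\[
(\eta_0^\rho)^{1,0}\,f\circ T_0^\rho+(\eta_0^\rho)^{0,1}\,f'\circ T_0^\rho=0.
\]
So $f$ and $f'$ vanish on the image of $T_0^\rho$, and it remains to see that this image contains $M_0$. Counting total weights shows:
\begin{equation}\label{eq:small}
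\text{a monomial in $M_0$ involves no $s'_\sigma$ and has total degree $\leq N\omega$ in the $s_\sigma$.}
\end{equation}
Let $S'$ be the derivation induced by truncated multiplication with $s'_\rho$ on the $H^\sigma$ with $\sigma\neq\rho$, and by zero on $H^\rho$. By \eqref{eq:small}, $T_0^\rho S'=l-l_\rho\neq0$ on $M_0$.

\emph{Step 3: reduction to linear algebra.} By Step 2 and Lemma \ref{lem:compare}, the contribution of $M$ to $c_Y$ is constant near $t=0$ unless $\deg Y=l$. Define $P(M,\Theta_t)$ as before, now with target $\bigoplus_\be\Har(L_{\lambda^\be})\otimes M_\be$. We claim that, for $\deg Y=l$,
\[
c_Y(A_C(\cM_t))=\dim\Hom(Y,P(M,\Theta_t)).
\]
If $Y$ is not a hook, this follows from \eqref{eq:ker}, \eqref{eq:bottom} and Step 1. If $Y=[2p,2p+2]$, consider $\del\delbar$ on sections of $\cM^{p,l-p}$, filtered by total weight. On the graded pieces it acts as $\del_0\delbar_0$. This is bijective in every total weight except zero, where its kernel is $M_0^{p,l-p}$. So both sides equal $\dim M_0^{p,l-p}$.

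\emph{Step 4: the blocks with $l_\iota<l$ and $l_{\bar\iota}<l$ do not jump.} Treat $t$ and $\bar t$ as independent parameters. Let $S$ be the derivation induced by truncated multiplication with $s_\iota$ on the $H^\sigma$ with $\sigma\neq\iota$, and by zero on $H^\iota$. It preserves types, has weight $-e_1\epsilon_\iota$, and commutes with $R^\iota$ and $R^{\bar\iota}$. By \eqref{eq:small}, the truncation plays no role on $R^\iota(M_0)$. On that space we therefore have
\[
[\Theta+\bar t\,\bar\eta_1R^{\bar\iota},S]=(l-l_\iota)\,\eta_1.
\]
The proof of Lemma \ref{lem:kill} applies unchanged, and shows that the isomorphism class of $P(M,\Theta_t)$ is independent of $t$ for each fixed $\bar t$. By symmetry it is also independent of $\bar t$.

\emph{Step 5: the remaining blocks.} Let $M=\Lambda^lH^\iota$. For $\rho\neq\iota$, the $\rho$-entry of the weight of a monomial is negative as soon as $s_\rho$ or $s'_\rho$ occurs in it. So $M_0=(\Lambda^lV)_0$, and $\Theta_t$ acts on this space as $\theta_t$. The forms $\eta_i$ are independent, so by Proposition \ref{prop:model} this block contributes $\one(Y=Z)$ to $c_Y(X_0)-c_Y(X_t)$ when $\deg Y=l$. The conjugate block $\Lambda^lH^{\bar\iota}$ contributes $\one(Y=\bar Z)$.

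Summing over the finitely many blocks and restricting to a small disc gives the formula of Theorem \ref{B}.

\subsection*{Hooks}
Now let $Z=[2p,2p+2]$ have degree $k\geq1$. In this case we move the curve. Put $e=10^k$. Let $V$ have variables $u_1,\dots,u_{k-1}$ of weights $10,\dots,10^{k-1}$, and variables $\alpha_o$, for $o\in\{-3,-2,0,1\}$, of weights $e+o-(10+\dots+10^{k-1})$. Give all $\alpha_o$ the same type, and choose the types so that $x=\alpha_0u_1\cdots u_{k-1}$ has type $(p,k-p)$. Define commuting operators of weights $e_1=1$ and $e_2=3$ by
\[
T_1\colon\alpha_{-3}\mapsto\alpha_{-2},\ \alpha_0\mapsto\alpha_1,\qquad T_2\colon\alpha_{-3}\mapsto\alpha_0,\ \alpha_{-2}\mapsto\alpha_1,
\]
and by zero on the other variables. The only monomials whose weight is divisible by $e$ are $1$ and $x$. Indeed, reduction modulo $10$ shows that no $\alpha_o$ other than $\alpha_0$ occurs. Reduction modulo the higher powers of $10$ then shows that $u_i$ occurs exactly if $\alpha_0$ does.

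Take $\lambda$ as in Lemma \ref{lem:unit}, of degree $\nu>N+1$, and put $Q=\lambda^e$. Let $H^\sigma$ be a copy of $V$ with weights in $\Z\epsilon_\sigma$. Let $T_i^\rho$ act as $T_i$ on $H^\rho$ and as zero elsewhere. All variables have positive weight. So by Lemma \ref{lem:unit}, the only monomials of degree $1,\dots,N$ for which $\lambda^\be$ is resonant are $x\in\Lambda^kH^\iota$ and its conjugate. The numbers $\rho(\lambda)^{e_i}$ are non-resonant too.

Define $\cS$ as before. Use Lemma \ref{lem:curve} to choose $C$ and forms $\eta_1,\eta_2$, each of them the sum of a non-zero $(1,0)$-form and a non-zero $(0,1)$-form. Define $\cH$ by \eqref{eq:bundle}. The $T_i^\rho$ preserve types, so the bigrading is flat, and $\del,\delbar$ are the usual operators of a flat bundle. Deform $E$ to $E_t=\C^*/(Q\exp t)^\Z$, keeping lifts of the branch points fixed in $\C^*$. This gives a holomorphic family of covers $C_t\to E_t$ over a disc. The flat bundle $\cH$ extends to its total space, together with its lattice and bigrading. We obtain a holomorphic family $X_t\to C_t$.

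For small $t\neq0$, no $L_\mu$ with $\mu\in\cS$ has a non-zero harmonic section on $C_t$. For the non-trivial characters of the covering group, this follows from Lemma \ref{lem:curve}(1) by semi-continuity. For the trivial character it holds because $\mu$ is not resonant for $E_t$. By filtering, $\del\delbar$ is then injective on sections of $\cM_t$ and $\cM_t^\vee$, for every block with $1\leq l\leq N$. The same holds at $t=0$ except for $\Lambda^kH^\iota$ and its conjugate. Injectivity of $\del\delbar$ implies freeness. So by \eqref{eq:bottom} and Lemma \ref{lem:compare}, only these two blocks can jump.

Let $M=\Lambda^kH^\iota$ and $t=0$. In the weight filtration, $\del\delbar$ is bijective on all graded pieces except $x\otimes L_Q$. Its kernel is therefore one-dimensional, of type $(p,k-p)$. We claim that $A_C(\cM)$ and $A_C(\cM^\vee)$ are free, i.e.\ that neither bundle has a non-zero holomorphic or antiholomorphic section.

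The component of lowest weight of such a section $f$ is harmonic. After scaling it is $zx$, respectively $z^{-1}x^\vee$, so $f$ is not antiholomorphic. If $f$ is a holomorphic section of $\cM$, then in weight $e+1$ we find
\[
\delbar_0f_{e+1}+z\,\eta_1^{0,1}\,T_1x=0.
\]
Since $T_1x\neq0$, dividing by $z$ shows that $\eta_1^{0,1}$ is $\delbar_0$-exact, contrary to \eqref{eq:hodge}. For $\cM^\vee$, note that $x^\vee\circ T_1=0$. So $f_{-e+1}$ is holomorphic and hence zero, and then the same holds for $f_{-e+2}$. Since $x^\vee\circ T_2\neq0$, weight $-e+3$ gives the same contradiction for $\eta_2^{0,1}$.

By the claim, \eqref{eq:bottom} and Lemma \ref{lem:compare}, the block $M$ contributes $\one(Y=Z)$ to $c_Y(X_0)-c_Y(X_t)$. Its conjugate contributes $\one(Y=\bar Z)$.

\begin{proof}[End of the proof of Theorem \ref{B}]
It remains to reach every large dimension. In both constructions, $Q$ is a power of $\lambda$. Before choosing $C$, take a second unit $\lambda'$ as in Lemma \ref{lem:unit}, of any even degree $\nu'>\nu$. Add to $\cH$ the bundle $\bigoplus_{\sigma'}L_{\sigma'(\lambda')^m}$, where $m$ is a positive integer. It has a flat lattice, and we give conjugate summands opposite types.

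A monomial of degree $\leq N$ involving a new summand belongs to a line bundle $L_{\lambda^\be\mu^m}$, where $\mu$ is a product of between $1$ and $N$ distinct conjugates of $\lambda'$. By Lemma \ref{lem:unit}, every non-zero power of $\mu$ has at least $\nu'$ conjugates, so it is not a power of $Q$ or of $\bar Q$. Hence $\lambda^\be\mu^m$ is resonant for at most two values of $m$. Choose $m$ so that none of these finitely many numbers is resonant, and add them and their inverses to $\cS$.

Then $\del\delbar$ is injective on sections of all new blocks of degree $\leq N$ and of their duals, at $t=0$ and hence nearby. So these blocks do not jump. The dimension $1+\frac12\rk\cH$ has grown by $\nu'/2$, which can be any integer larger than $\nu/2$. As there are only finitely many $Z$ of degree $\leq N$, the theorem follows.
\end{proof}

\subsection*{Semi-continuous invariants}
\begin{proof}[Proof of Corollary \ref{cone}]
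Clearly (1) implies (2). On the family of Theorem \ref{B} we have $h(X_0)-h(X_t)=a_Z+a_{\bar Z}$, so (2) implies (3). Finally, (3) implies (1) by Theorem \ref{A}(3), because $c_Z=c_{\bar Z}$ on manifolds and the inessential $c_Z$ are constant in families.
\end{proof}

\begin{rem}
Condition (3) can be read off from the values of $h$ on zigzags. For two finite-dimensional double complexes of the same bigraded dimension, the difference of the $c_Y$ is minus the difference of the ranks of $\delta_Y$. So if $Z$ is not a hook, \eqref{eq:AR} gives
\[
a_Z=h(Z)+h(\tau Z)-h(E_Z).
\]
For the hook generated in bidegree $(p,q)$, the same rank comparison gives the same formula with the following terms. The zigzag $\tau Z$ is the one supported in $(p+1,q)$, $(p,q+1)$ and $(p+1,q+1)$. The complex $E_Z$ is the sum of the square generated in $(p,q)$ and the dots in $(p+1,q)$ and $(p,q+1)$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{FD}]
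For a complex $B$ put $\chi_k(B)=\sum_{i\leq k}(-1)^{k-i}\dim H^i(B)$. Let $A=A_X$ and $k=p+q$. The long exact sequence of $F^p\to A\to A/F^p$ gives
\[
\dim F^pH^k(A)=\chi_k(F^p)-\chi_{k-1}(A/F^p)+\chi_{k-1}(A).
\]
Therefore
\begin{align*}
FD^{p,q}={}&\chi_k(F^p/F^{p+1})+\chi_k(F^{p+1})-\chi_k(F^p)\\
&+\chi_{k-1}(F^p/F^{p+1})+\chi_{k-1}(A/F^p)-\chi_{k-1}(A/F^{p+1}).
\end{align*}
In terms of zigzags of degree $k$, the first line is $c_{[2p+1,2p+2]}+c_{[2p+3,2k+1]}-c_{[2p+1,2k+1]}$, where the middle term is absent if $q=0$. The second line is an invariant of degree $<k$.

For $p=0$, the second line vanishes and $c_{[1,2k+1]}$ is topological. So $FD^{0,q}$ is upper semi-continuous. For $p>0$, the zigzag $Z=[2p+1,2k+1]$ is essential and $a_Z+a_{\bar Z}=-1$. By Corollary \ref{cone}, $FD^{p,q}$ is not upper semi-continuous.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADF} S.~Abeasis and A.~Del Fra, Degenerations for the representations of a quiver of type $A_m$, \emph{J. Algebra} 93 (1985), 376--412.
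\bibitem{ARS} M.~Auslander, I.~Reiten and S.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.
\bibitem{Big} B.~Bigolin, Gruppi di Aeppli, \emph{Ann. Scuola Norm. Sup. Pisa} 23 (1969), 259--287.
\bibitem{Bla} A.~Blanchard, Sur les vari\'et\'es analytiques complexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 73 (1956), 157--202.
\bibitem{COUV} M.~Ceballos, A.~Otal, L.~Ugarte and R.~Villacampa, Invariant complex structures on 6-nilmanifolds: classification, Fr\"olicher spectral sequence and special Hermitian metrics, arXiv:1111.5873.
\bibitem{Chen} V.~Chen, Computation of the multiplicities of zigzags, arXiv:2603.20543.
\bibitem{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, Chapter VI, \S12.
\bibitem{Fle} H.~Flenner, Eine Bemerkung \"uber relative Ext-Garben, \emph{Math. Ann.} 258 (1981), 175--182.
\bibitem{KQ} M.~Khovanov and Y.~Qi, A faithful braid group action on the stable category of tricomplexes, \emph{SIGMA} 16 (2020), 019.
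\bibitem{KS} K.~Kodaira and D.~C.~Spencer, On deformations of complex analytic structures III, \emph{Ann. of Math.} 71 (1960), 43--76.
\bibitem{Nak} I.~Nakamura, Complex parallelisable manifolds and their small deformations, \emph{J. Differential Geom.} 10 (1975), 85--112.
\bibitem{OT} K.~Oeljeklaus and M.~Toma, Non-K\"ahler compact complex manifolds associated to number fields, \emph{Ann. Inst. Fourier} 55 (2005), 161--171.
\bibitem{Pio} R.~Piovani, On the cohomology of the Bigolin complex, arXiv:2405.20823.
\bibitem{Rie} C.~Riedtmann, Degenerations for representations of quivers with relations, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 275--301.
\bibitem{Sch} M.~Schweitzer, Autour de la cohomologie de Bott-Chern, arXiv:0709.3528.
\bibitem{SteD} J.~Stelzig, On the structure of double complexes, \emph{J. London Math. Soc.} 104 (2021), 956--988.
\bibitem{SteL} J.~Stelzig, On linear combinations of cohomological invariants of compact complex manifolds, arXiv:2103.08419.
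\bibitem{SteS} J.~Stelzig, Some remarks on the Schweitzer complex, arXiv:2204.06027.
\bibitem{SW} J.~Stelzig and S.~O.~Wilson, A $dd^c$-type condition beyond the K\"ahler realm, arXiv:2208.01074.
\end{thebibliography}

\end{document}
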